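# Microcausality in the path integral for the closed string and the matrix model

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Minkowskian path integral for the string, or for its matrix regularisation, should agree with the Euclidean theory and should be causal. Asano proposed to achieve both by integrating the Schild multiplier over both signs at each world-sheet point, which removes space-like area elements. We first show that, on any triangulated world-sheet, the sum over one overall sign equals Polyakov's Euclidean path integral and vanishes when two given world-sheet points are at finite space-like separation. Explicit examples show that the pointwise sum fails to have these properties. The equivalence extends to stationary backgrounds with a sub-critical Kalb-Ramond field. We then prove both properties for the NBI-type IKKT matrix model at every finite $N$, with fermions and with no cut-off. The Euclidean model converges absolutely, and the Minkowskian model with a definite auxiliary matrix is equal to it. In position space, the two-point function of $\operatorname{tr}e^{ik\cdot X}$ is a Lorentz-invariant tempered distribution supported in the light cone.

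## 1 Introduction

In quantum field theory, microcausality implies that

$$
\langle T\phi(x)\phi(0)\rangle-\langle \bar T\phi(x)\phi(0)\rangle=\operatorname{sgn}(x^0)\,\langle[\phi(x),\phi(0)]\rangle \tag{1.1}
$$

vanishes for space-like $x$. The two terms on the left are boundary values of one Euclidean function, and for a point particle they come from the two signs of the proper time.

For a string, normally quantised by Polyakov's Euclidean path integral [1], the corresponding statement is less clear. Martinec and Lowe found a light cone in loop space for the commutator of free string fields [2,3]. Martinec rotated the contours of the two terms in opposite directions, an idea that we also use. His cone, however, is not respected by the interactions of light-cone string field theory [4]. In the IKKT matrix model [5] time is itself a matrix, and we know of no non-perturbative analogue of (1.1).

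The closest work is that of Asano [6,7]. Starting from the Euclidean equivalence of the Polyakov, Schild and Nambu-Goto formulations [8], he observed that the Schild action admits a Wick rotation along which the weight stays bounded, on flat or static backgrounds. Integrating the Schild multiplier over the whole real line at each point, he obtained the weight

$$
\prod_\sigma (w_++w_-),\qquad w_s=\frac{e^{-is\sqrt{-h-is0}}}{\sqrt{-h-is0}},\qquad w_++w_-=2\,\theta(-h)\frac{\cos\sqrt{-h}}{\sqrt{-h}}, \tag{1.2}
$$

where $h$ is the determinant of the induced metric. The weight vanishes if any area element is space-like, a property he named "stringy causality". He also proposed a Minkowskian version of the NBI-type matrix model [9] with a similar property. Ref. [7] leaves open how stringy causality is related to field-theoretic causality, and notes that the matrix model still needs a prescription that makes it finite. Two questions arise:

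- Is there a Minkowskian path integral that is equivalent to the Euclidean one and causal at finite separation, as in (1.1)?
- Do both properties hold for the matrix model at finite $N$?

The weight (1.2) does not settle the first question, because a time-like surface still contains pairs of space-like separated points. There is also a gap in its derivation. The product has one term for every sign function $s(\sigma)$, while the Wick rotation covers only the two constant ones. Neighbouring area elements share the variable $X^0$, which cannot be rotated in both directions at once.

In this paper we will see that both answers are positive if one keeps just the two constant signs, with the relative phase dictated by the rotation. For the world-sheet, the statements hold for every triangulation and every non-degenerate spatial embedding. For the matrix model they hold after all matrices are integrated out, which requires a convergence theorem for the NBI-type model. We take no continuum or large-$N$ limit.

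## 2 Path integral for the closed string

We give a meaning to $\prod_\sigma$ by taking a connected surface of any topology made of $r$ triangles, with $X^\mu$ affine on each. The tension and the coordinate area of each triangle are set to one. The Wick rotation does not act on the spatial embedding $\vec X$, so we keep $\vec X$ fixed, with non-zero spatial areas $\sigma_j$.

We put one vertex at the origin and collect the times of the others in $t\in\mathbb R^n$. In flat space, the determinant on the $j$th triangle is

$$
h_j=\sigma_j^2\,(1-|\nabla_jt|^2), \tag{2.1}
$$

where $\nabla_jt$ is the gradient of $X^0$ along the spatial triangle.

It is convenient to use a notation that also covers curved backgrounds and the matrix model. We write

$$
H(t)=\operatorname{diag}(h_j)=S+L(t)-A(t),
$$

with $S$ constant, $L$ linear and $A$ quadratic in $t$. We also allow a real linear term $\beta(t)$ in the action. In flat space $L=\beta=0$. The only properties we use are that $S,L,A$ are Hermitian and

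$$
S>0,\qquad A(t)\ge0,\qquad \operatorname{tr}A(t)>0\ \ (t\neq0),\qquad |\beta(t)|\le\kappa\operatorname{tr}\sqrt{A(t)}\ \ (\kappa<1). \tag{2.2}
$$

Let $\Omega$ be the cone of positive diagonal $r\times r$ matrices. The arguments of sections 2.1 and 2.2 apply unchanged to the cone of all positive Hermitian matrices. Throughout, $C$ and $c$ denote positive constants.

### 2.1 Euclidean to Minkowskian

Let us show that each sign of the multiplier gives a Minkowskian integral equal to the Euclidean one.

On one triangle, parameterise the conformal class of the metric by $\Lambda^1\in\mathbb R$ and $\Lambda^2>0$. The Polyakov, Schild and Nambu-Goto weights are then related by [7,8]

$$
\int\frac{d\Lambda^1d\Lambda^2}{(\Lambda^2)^2}\,e^{-\frac12\sqrt g g^{ab}h_{ab}}=\sqrt{2\pi}\int_0^\infty\frac{dy}{y^{3/2}}\,e^{-\frac12(h/y+y)}=2\pi\frac{e^{-\sqrt h}}{\sqrt h}. \tag{2.3}
$$

By analyticity this holds whenever $\operatorname{Re}h_{ab}$ is positive definite. We may therefore start from the Euclidean Schild action

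$$
\mathcal E(\tau,Y)=\tfrac12\operatorname{tr}\left[Y^{-1}H(-i\tau)+Y\right]-\beta(\tau),\qquad Y\in\Omega,
$$

with measure $d\tau\,dY(\det Y)^{-\gamma}$. For the string $\gamma=3/2$, but any real $\gamma$ is allowed.

Let $O(t,e)$ be an insertion that is polynomial in $t$ and in the inverse of the Minkowskian multiplier $e$. Let $\ell:\mathbb R^n\to\mathbb R^m$ be a linear surjection, such as the list of times of $m\ge0$ marked vertices. For $\operatorname{Re}\zeta>0$, define

$$
W_\zeta=(\det Y)^{-\gamma}\,O(-i\zeta t,-i\zeta Y)\,e^{-\mathcal E(\zeta t,\zeta Y)},\qquad
G_\zeta(u)=\zeta^{p-m}\int dt\int_\Omega dY\,\delta(\ell t-u)\,W_\zeta, \tag{2.4}
$$

where $p=n+\dim\Omega-\gamma r$. The Euclidean path integral is $Z_E[O]=\int dt\,dY\,W_1$. The Euclidean amplitude with marked times $u$ is $G_E(u)=G_1(u)$.

For $\zeta=\rho e^{i\theta}$ the term containing $L$ is purely imaginary, so

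$$
\operatorname{Re}\mathcal E(\zeta t,\zeta Y)=\cos\theta\left\{\frac{\operatorname{tr}Y^{-1}S}{2\rho}+\rho\left[\tfrac12\operatorname{tr}(Y^{-1}A+Y)-\beta\right]\right\}.
$$

Expanding $\|Y^{-1/2}\sqrt A-Y^{1/2}\|^2\ge0$ gives

$$
\tfrac12\operatorname{tr}(Y^{-1}A+Y)\ge\operatorname{tr}\sqrt A\ge\sqrt{\operatorname{tr}A}. \tag{2.5}
$$

The square bracket is therefore at least $(1-\kappa)(\frac14\operatorname{tr}Y+\frac12\sqrt{\operatorname{tr}A})$. Locally uniformly in $\rho$, we obtain

$$
\operatorname{Re}\mathcal E(\zeta t,\zeta Y)\ge c\cos\theta\,\left(\operatorname{tr}Y^{-1}+\operatorname{tr}Y+|t|\right). \tag{2.6}
$$

The remaining factors in $W_\zeta$ are bounded by a power of the last bracket. Hence $G_\zeta(u)$ is holomorphic in $\operatorname{Re}\zeta>0$, and for some integer $K$

$$
\int dt\,dY\,|W_{e^{i\theta}}|\le C(\cos\theta)^{-K}. \tag{2.7}
$$

A real rescaling of $t$ and $Y$ gives

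$$
G_{\lambda\zeta}(u)=G_\zeta(\lambda u),\qquad\lambda>0. \tag{2.8}
$$

Thus $G_\zeta(u)$ is the analytic continuation of $G_E(\zeta u)$ from $\zeta>0$. For $m=0$ it does not depend on $\zeta$.

Now set $\zeta=e^{is(\pi/2-\epsilon)}$ with $s=\pm1$, and replace $t$ by $st$. This is the rotation of Ref. [7], stopped at an angle $\epsilon$ before its end. It leads to the Minkowskian Schild integral with multiplier $e=sY$,

$$
\begin{aligned}
Z_s[Of]=\lim_{\epsilon\to+0}(si)^p\int dt\int_\Omega&\frac{dY}{(\det Y)^\gamma}\,O(t,sY)\,f(\ell t)\\
&\times\exp\left\{\frac{is}2\operatorname{tr}\left[Y^{-1}(e^{is\epsilon}S+L-e^{-is\epsilon}A)-e^{-is\epsilon}Y\right]+ie^{-is\epsilon}\beta\right\}.
\end{aligned} \tag{2.9}
$$

Here $f$ is a Schwartz function and $(si)^p=e^{is\pi p/2}$. In $\zeta^p$ and in each monomial of $O$ we have dropped constant phases that tend to one. Comparing with (2.4), we have

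$$
Z_s[Of]=(si)^m\int du\,f(u)\,G_s(u),\qquad G_s(u):=\lim_{\epsilon\to+0}G_\zeta(su). \tag{2.10}
$$

To see that the limit exists, we adapt the usual argument for boundary values of holomorphic functions [10]. Put $\varphi(\theta)=\int du\,f\,G_{e^{i\theta}}$ and $\mathcal Df=\partial_u\cdot(uf)$. By (2.8), differentiating $\varphi$ replaces $f$ by $-i\mathcal Df$. Therefore

$$
|\varphi^{(k)}(\theta)|\le\sup|\mathcal D^kf|\int dt\,dY\,|W_{e^{i\theta}}|. \tag{2.11}
$$

Consider Taylor's formula

$$
\varphi(\theta)=\sum_{k=0}^K\frac{\theta^k}{k!}\varphi^{(k)}(0)+\int_0^\theta d\theta'\,\frac{(\theta-\theta')^K}{K!}\,\varphi^{(K+1)}(\theta'). \tag{2.12}
$$

Since $|\theta-\theta'|\le\frac\pi2\cos\theta'$, the integrand is bounded by (2.7). So $\varphi$ has limits at $\theta=\pm\pi/2$, and they are continuous in $f$.

We define the Minkowskian path integral as

$$
Z=\tfrac12(Z_++Z_-). \tag{2.13}
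$$

The phase $(si)^p$ is the Jacobian of the rotation, and it fixes the relative sign of the two terms. We have shown:

**(A)** *Under the conditions (2.2), $Z[O]=Z_+[O]=Z_-[O]=Z_E[O]$. The amplitudes $G_\pm(u)$ exist as tempered distributions and are boundary values of the Euclidean amplitude.*

Vertex operators with arbitrary real energies are obtained by Fourier transformation in $u$. The other two formulations follow triangle by triangle, as in Ref. [7]. Integrating out $Y$ gives the Nambu-Goto weight $\prod_jw_s(h_j)$. Inserting the Fresnel integral over $\Lambda^1$ and putting $e=\Lambda^0h_{11}$ gives the Polyakov weight on the domain $s\Lambda^0h_{11}>0$.

### 2.2 Microcausality in the Minkowskian signature

Let us next find where $G_+$ and $G_-$ agree. Consider the set of everywhere space-like configurations,

$$
\mathcal C=\{t\in\mathbb R^n: H(t)>0\}.
$$

It is open and contains $0$. It is also convex, because

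$$
H(\lambda t+(1-\lambda)t')=\lambda H(t)+(1-\lambda)H(t')+\lambda(1-\lambda)A(t-t').
$$

The condition $u\in\ell(\mathcal C)$ says that the marked times can be completed to a space-like world-sheet.

Take $\tau=\xi+it_0$ with $\xi$ real and $t_0\in\mathcal C$. The Hermitian part of $H(-i\tau)$ is $H(t_0)+A(\xi)$, so

$$
\operatorname{Re}\mathcal E(\tau,Y)=\tfrac12\operatorname{tr}\left[Y^{-1}\big(H(t_0)+A(\xi)\big)+Y\right]-\beta(\xi).
$$

The estimate (2.6) applies with $S$ replaced by $H(t_0)>0$. Hence the Euclidean weight, integrated over $Y$, is holomorphic in the tube $\mathbb R^n+i\mathcal C$. It decays exponentially in $\xi$, locally uniformly in $t_0$.

Integrate this weight over the real translates of $\tau$ by $\ker\ell$. The result is holomorphic and invariant under these translations, so its complex derivatives along $\ker\ell$ vanish. The fibres of $\ell$ in the tube are convex, so the result depends only on $\ell\tau$. Thus $G_E$ extends holomorphically to $\mathbb R^m+i\ell(\mathcal C)$.

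If $u\in\ell(\mathcal C)$, both arcs $e^{i\theta}u$ and $-e^{-i\theta}u$, with $0\le\theta\le\pi/2$, lie in this tube by convexity. Both end at $iu$. Therefore

$$
G_+(u)=G_-(u)=G_E(iu)\qquad\text{for }u\in\ell(\mathcal C). \tag{2.14}
$$

In flat space, suppose that the marked vertices lie on a hyperplane $x^0=\vec v\cdot\vec x$ with $|\vec v|<1$. Then $t=\vec v\cdot\vec X$ has $|\nabla_jt|\le|\vec v|$, so (2.14) applies whatever $\vec X$ is. For one marked vertex this covers every space-like position. In that case (2.10) gives $Z[Of]=\frac i2\int f\,(G_+-G_-)$, and we conclude:

**(B)** *$G_+=G_-$ wherever the marked times can be completed to a space-like world-sheet. In flat space, for any two vertices $\sigma,\sigma'$, any insertion $O$, and any test function $f$ compactly supported at space-like separation,*

$$
Z\big[O\,f(X(\sigma)-X(\sigma'))\big]=0. \tag{2.15}
$$

The difference $G_+-G_-$ is the counterpart of (1.1). The string and the anti-string of Refs. [6,7] play the roles of the $T$ and $\bar T$ products.

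Curved space-like hypersurfaces are covered as well when the triangles are small. Let the marked vertices lie on $x^0=\phi(\vec x)$, with $\phi(0)=0$, $|\nabla\phi|\le v<1$ and Hessian norm at most $k$. Put $t=\phi(\vec X)$ at the vertices. In a triangle with diameter $\delta_j$ and largest angle $\alpha_j$, every direction is within $\alpha_j/2$ of an edge. The mean value theorem along the edges then gives $|\nabla_jt|\le v+k\delta_j/\cos(\alpha_j/2)$. So (2.14) holds exactly once these bounds are all below one.

The domain in (2.14) is sharp: for $L=\beta=0$ and $O=1$, every boundary point $u$ of $\ell(\mathcal C)$ lies in the support of $G_+-G_-$. Indeed, Gaussian integration over $\tau$ gives

$$
G_E(\zeta u)=\int_\Omega dY\,\varrho(Y)\,e^{-\frac12\left[\operatorname{tr}(Y+Y^{-1}S)+\zeta^2D_Y\right]},\qquad D_Y=\min_{\ell t=u}\operatorname{tr}Y^{-1}A(t),
$$

with $\varrho$ positive and homogeneous. This is the Laplace transform, in $\zeta^2$, of a positive measure. It converges for $\zeta^2>-1$, since $bu\in\ell(\mathcal C)$ for $0\le b<1$.

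For $b>1$, no $t$ with $\ell t=bu$ has $H(t)\ge0$; otherwise $t/b\in\mathcal C$ and $u\in\ell(\mathcal C)$. The lowest eigenvalue of $H(t)$ tends to $-\infty$ at large $t$, so its supremum on this fibre is negative. By the minimax theorem [11], there is a $\Xi\in\bar\Omega$ with $\sup_{\ell t=bu}\operatorname{tr}\Xi H(t)<0$. Since $H\le S$, the inequality persists on an open set of $\Xi\in\Omega$. At $\zeta^2=-b^2$, the integrand then grows exponentially as $Y=\lambda\Xi^{-1}\to0$, and the integral diverges.

The abscissa of convergence of the Laplace transform of a positive measure is a singular point [12], so $\zeta=i$ is singular. If $G_+-G_-$ vanished near $u$, it would vanish on the ray through $u$ near that point, since the boundary values along a ray depend continuously on its direction. The functions $G_\zeta(u)$ and $G_{-\zeta}(-u)$ would then join holomorphically across $\zeta=i$, which is a contradiction.

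### 2.3 Pointwise sum over the signs

Two examples in flat space show that the mixed signs in (1.2) change the theory.

First take the sphere made of two triangles glued along their edges. Here $h_1=h_2=\sigma^2(1-|\nabla t|^2)$, and $t\mapsto\nabla t$ is invertible. The integral of (1.2) over $t$ is proportional to

$$
\int_0^\infty\frac{d\mu}{\mu}\cos^2\sqrt\mu=\infty,
$$

whereas $Z_E$ and $Z_\pm$ are finite. The divergence comes from the mixed term $w_+w_-=|w_+|^2$. Moreover, the weight is non-negative, and it is positive on an open set where two vertices are space-like separated. So (2.15) fails too.

The equivalence can also fail when everything converges. Take $k\ge4$ triangles around one free vertex at time $t$, with all other vertices held at time zero. If their bases are $b_j$ and their heights $d_j$ are distinct, then $-h_j=b_j^2(t^2-d_j^2)/4$. Scale the spatial configuration by $\lambda\to0$. For $l=0,1$, dominated convergence gives

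$$
\lambda^{2k-2l-1}\int dt\,t^{2l}\prod_j(w_++w_-)\ \longrightarrow\int_{|t|>\max d_j}dt\,t^{2l}\prod_j\frac{4}{b_j\sqrt{t^2-d_j^2}}\ \in(0,\infty).
$$

Thus (1.2) gives $\langle t^2\rangle>0$ for small $\lambda$, while the Euclidean theory gives $\langle t^2\rangle=-\langle\tau^2\rangle<0$. No normalisation reconciles the two.

### 2.4 Generalisations

For the type II superstring in the $\kappa$-symmetry gauges of Ref. [7], the fermions enter through the Wess-Zumino term and through a nilpotent shift of $h$. On a triangulation there are finitely many Grassmann variables. Integrating them out gives a polynomial $O(t,e)$ in $t$ and $e^{-1}$. So (A) and (B) hold for the discretised gauge-fixed type IIA and IIB actions.

The background need not be static. Consider time-independent fields $G_{\mu\nu}$ and $B_{\mu\nu}$, evaluated at the centre of each triangle, with $G_{ij}$ positive definite and

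$$
ds^2=-V^2(dX^0-a_i\,dX^i)^2+q_{ij}\,dX^idX^j.
$$

Measure areas and gradients with $q$, and restrict $a$ to the triangle. Then

$$
h_j=\sigma_j^2\,\big(1-V^2|\nabla_jt-a|^2\big).
$$

Here $A_j=\sigma_j^2V^2|\nabla_jt|^2$, and $S_j>0$ is the squared area in the metric $G_{ij}$.

The Kalb-Ramond coupling is a $t$-independent phase plus $\beta(t)=\sum_j\int_jB_{0i}\,dX^0\wedge dX^i$. The $j$th term is at most $\sigma_j|\nabla_jt|\,(q^{ik}B_{0i}B_{0k})^{1/2}$ in modulus. Since $q^{ik}=G^{ik}$, the conditions (2.2) hold if

$$
G_{00}+G^{ik}B_{0i}B_{0k}<0.
$$

Hence (A) and (2.14) hold on stationary backgrounds with no ergoregion and a sub-critical electric field. For $B=0$ this is the familiar condition for a rotating complex metric to be allowable [13].

Finally, the results survive integration over $\vec X$ whenever (2.7) does. In that case (2.11) and (2.12) supply an integrable bound that is independent of $\epsilon$. This is so for any cut-off that keeps $\vec X$ in a compact set of non-degenerate embeddings. Without a cut-off, triangulated area actions can diverge already in the Euclidean theory [14]. We now show that the matrix model has no such divergence.

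## 3 Path integral for the matrix model

The Minkowskian NBI-type action of Refs. [6,7] is

$$
S_{\rm NBI}=N\operatorname{tr}\left(\tfrac14\mathcal Y^{-1}[X^\mu,X^\nu]^2+\tfrac12\psi^T\Gamma_\mu[X^\mu,\psi]+\mathcal Y\right)+i\gamma\operatorname{tr}\ln(-i\mathcal Y),
$$

with $\gamma=N+\frac12$. We allow any $\gamma\le N+\frac12$ and take $X^\mu$ and $\psi$ traceless, with $N\ge2$. In Refs. [6,7], $\mathcal Y$ runs over all Hermitian matrices. Following section 2, we keep only the two definite sectors $\mathcal Y=-sY/2N$ with $Y>0$.

With $t=X^0$ and $F_{\mu\nu}=i[X^\mu,X^\nu]$, the weight has the form (2.9), where $r=N$, $L=\beta=0$ and

$$
S=2N^2\sum_{i<j}F_{ij}^2,\qquad A(t)=2N^2\sum_jF_{0j}^2.
$$

The conditions (2.2) fail only on a proper algebraic subset of the $\vec X$; they hold, for instance, when $X^1,X^2,X^3$ generate an irreducible representation of $su(2)$. The fermions give a Pfaffian, a homogeneous polynomial of degree $8(N^2-1)$, which we include in $O$.

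We define $Z_\pm$ and $Z$ by (2.9) and (2.13), now with $\vec X$ integrated before $\epsilon\to0$. A similar contour prescription relates the Lorentzian and Euclidean versions of the original IKKT model [15]. It differs from the Lorentz gauge fixing of Ref. [16].

### 3.1 Convergence

In this subsection $X=(X^1,\dots,X^{10})$ is Euclidean, $P(X)$ is the Euclidean Pfaffian, and $H_E=2N^2\sum_{\mu<\nu}F_{\mu\nu}^2$. Our input is the theorem of Austing and Wheater [17, section 4] that the IKKT integral $\int dX\,|P|\,e^{-\operatorname{tr}H_E}$ is finite.

That theorem controls only the trace of $H_E$, whereas the $Y$ integral is singular where individual eigenvalues of $H_E$ vanish. We therefore prove a stronger estimate. For $1\le\nu<1+1/N$ and every matrix $\Xi>0$ with eigenvalues $z_a$,

$$
\int_{\operatorname{tr}H_E\le1}dX\,|P|\,e^{-\operatorname{tr}\Xi H_E}\le C\prod_{a<b}(z_a+z_b)^{-\nu}. \tag{3.1}
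$$

In the proof, constants depend only on $N$ and $\nu$, and $\asymp$ means that the ratio of the two sides lies between such constants.

*Step 1: reduction to a local average.* For traceless Hermitian $M$, define

$$
\|M\|_X^2=\operatorname{tr}M^2+\sum_\mu\operatorname{tr}(i[X^\mu,M])^2,\qquad B_X=\Big\{\delta:\sum_\mu\|\delta^\mu\|_X^2\le1\Big\}.
$$

If $X-X'=O(1)$, then $\|\cdot\|_X\asymp\|\cdot\|_{X'}$. The norm is thus slowly varying in Hörmander's sense [10].

Let $\langle\Phi\rangle_X$ be the average of a function $\Phi\ge0$ over $X+B_X$. For fixed $X'$, the set of $X$ with $X'\in X+B_X$ lies between $X'+cB_{X'}$ and $X'+CB_{X'}$, and on it $|B_X|\asymp|B_{X'}|$. Exchanging the integrations gives

$$
\int dX\,\langle\Phi\rangle_X\asymp\int dX\,\Phi. \tag{3.2}
$$

On $X+B_X$ all commutators change by $O(1)$. Also $\sup_{X+B_X}|P|\le C\langle|P|\rangle_X$, because all norms on polynomials of bounded degree are equivalent and $B_X$ is a linear image of the unit ball. Using (3.2) twice, we bound the left side of (3.1) by

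$$
C\sup_{\operatorname{tr}H_E(X)\le C}\big\langle e^{-\operatorname{tr}\Xi H_E}\big\rangle_X\ \int_{\operatorname{tr}H_E\le C'}dX\,|P|.
$$

The last integral is finite by Ref. [17]. It remains to bound the average.

*Step 2: one matrix controls the norm.* Hermitian matrices with $O(1)$ commutators lie within $O(1)$ of commuting ones. To see this, use induction on $N$. If every spectrum has diameter at most $N$, the matrices are within $O(1)$ of scalars. Otherwise one of them has a spectral gap of size at least one. In the corresponding block decomposition all off-diagonal blocks are $O(1)$, and deleting them leaves two smaller systems with $O(1)$ commutators.

Let $x_a\in\mathbb R^{10}$ be the joint eigenvalues of these commuting matrices. There is a unit vector $\hat n$ with $|\hat n\cdot(x_a-x_b)|\ge c|x_a-x_b|$ for all pairs, since each pair excludes only a thin band of the sphere. The average is $SO(10)$-invariant, so we may take $\hat n$ along the first axis. Then, for every $\delta\in B_X$,

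$$
\|M\|_X^2\asymp\operatorname{tr}M^2+\operatorname{tr}(i[X^1+\delta^1,M])^2. \tag{3.3}
$$

At the cost of a constant, we now let the $\delta^\mu$ range independently over the unit ball $b$ of $\|\cdot\|_X$. We also use $H_E\ge F_{12}^2+F_{13}^2$.

*Step 3: the average over $\delta^2$ and $\delta^3$.* Work in an eigenbasis of $X^1+\delta^1$, with eigenvalues $\lambda_a$, and put

$$
\lambda_{ab}=\lambda_a-\lambda_b,\qquad g_{ab}=|\lambda_{ab}|\,(1+\lambda_{ab}^2)^{-1/2}.
$$

By (3.3), the uniform probability measure on $b$ is at most $C$ times the normalised Gaussian with exponent $-\sum_{a,b}(1+\lambda_{ab}^2)|\delta_{ab}|^2$. Under this Gaussian, $F_{12}$ is a shifted Gaussian vector in the space $\mathfrak o$ of Hermitian matrices with zero diagonal, with widths $g_{ab}$. The same is true of $F_{13}$.

Let $Q$ be the operator of the quadratic form $\operatorname{tr}\Xi F^2$ on Hermitian matrices, and let $Q_{\mathfrak o}$ be its compression to $\mathfrak o$. A shift only lowers the Gaussian average of $e^{-\operatorname{tr}\Xi F^2}$, and $1+x\ge x^{\nu/2}$ for $x\ge0$. The two averages together are therefore at most

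$$
C\det(1+gQ_{\mathfrak o}g)^{-1}\le C\,(\det Q_{\mathfrak o})^{-\nu/2}\prod_{a<b}g_{ab}^{-2\nu}. \tag{3.4}
$$

Let $\mathfrak d$ be the space of real diagonal matrices. Jacobi's identity for complementary minors gives

$$
\det Q_{\mathfrak o}=\det Q\,\det\big((Q^{-1})_{\mathfrak d}\big),\qquad\det Q=\prod_{a,b}\frac{z_a+z_b}2.
$$

Order $z_1\le\dots\le z_N$, and let $\Pi_k$ project onto the first $k$ eigenvectors of $\Xi$. For $D\in\mathfrak d$,

$$
\operatorname{tr}(D\,Q^{-1}D)\ge z_k^{-1}\operatorname{tr}(\Pi_kD\Pi_k)^2.
$$

The map $D\mapsto\Pi_kD\Pi_k$ has rank at least $k$, because $k$ of the columns of $\Pi_k$ are independent. By compactness of the Grassmannian, its $k$th singular value is at least $c$. So the $k$th largest eigenvalue of $(Q^{-1})_{\mathfrak d}$ is at least $c/z_k$, and

$$
\det Q_{\mathfrak o}\ge c\prod_{a<b}(z_a+z_b)^2. \tag{3.5}
$$

*Step 4: the average over $\delta^1$.* Write $X^1+\delta^1=U\Lambda U^\dagger$ with ordered eigenvalues, so that the measure is $\prod_{a<b}\lambda_{ab}^2\,d\Lambda\,dU$. Let $\omega(\Lambda)$ be the Haar measure of the set of $U$ for which $\delta^1\in b$.

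For such $U$ and $|\Lambda'-\Lambda|\le1$, the matrix $U(\Lambda'-\Lambda)U^\dagger$ commutes with $X^1+\delta^1$. By (3.3), $U\Lambda'U^\dagger$ then lies in $X^1+Cb$. Integrating over those $\Lambda'$ that widen every gap by at least $c$, we find

$$
\omega(\Lambda)\prod_{a<b}(1+\lambda_{ab}^2)\le C|b|.
$$

Consequently

$$
\frac1{|b|}\int_bd\delta^1\prod_{a<b}g_{ab}^{-2\nu}\le C\int d\Lambda\prod_{a<b}g_{ab}^{\,2-2\nu},
$$

where each $\lambda_a$ stays within distance one of the corresponding eigenvalue of $X^1$.

Group those eigenvalues into clusters separated by gaps larger than three. Factors linking different clusters are bounded. A cluster of size $N'\le N$ gives a Selberg integral over a region of bounded size, which converges for $2\nu-2<2/N'$ [18]. The average is thus bounded uniformly for $\nu<1+1/N$. With (3.4) and (3.5), this proves (3.1).

We can now integrate over $Y$. By homogeneity, enlarging the region in (3.1) to $\operatorname{tr}H_E\le R$ costs only a power of $R$. By (2.5),

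$$
\tfrac12\operatorname{tr}(Y^{-1}H_E+Y)\ge\tfrac14\operatorname{tr}Y^{-1}H_E+\tfrac14\operatorname{tr}Y+\tfrac12\sqrt{\operatorname{tr}H_E}.
$$

Take $\Xi=Y^{-1}/4$ and sum over the shells $R-1\le\operatorname{tr}H_E\le R$. In terms of the eigenvalues $y_1\le\dots\le y_N$ of $Y$, this gives

$$
\int\frac{dX\,dY}{(\det Y)^\gamma}\,|P|\,e^{-\frac12\operatorname{tr}(Y^{-1}H_E+Y)}\le C\int\prod_{k=1}^Ndy_k\;y_k^{\,2(k-1)+\nu(N-k)-\gamma}\,e^{-y_k/4}. \tag{3.6}
$$

Every exponent is at least $\nu(N-1)-\gamma$. So the integral converges for $\gamma<N+1-1/N$, which includes $\gamma=N+\frac12$ when $N\ge3$.

For $N=2$, $H_E$ is a multiple of the identity. By homogeneity the $X$ integral is then $C(\operatorname{tr}Y^{-1})^{-27/2}\le C(\det Y)^{27/4}$, and the $Y$ integral converges for $\gamma\le\frac52$.

It remains to obtain (2.7) with $\vec X$ integrated. For $|\zeta|=1$, Lagrange interpolation in $\zeta$ bounds $|P(\vec X,\zeta t)|$ by a finite sum $C\sum_{j\ge1}|P(\vec X,t/j)|$. Moreover $H_E(\vec X,t)\ge H_E(\vec X,t/j)$. Rescale $t$ in each term, and then rescale $Y\to Y/\cos\theta$ and $X\to X/\sqrt{\cos\theta}$. Each term becomes the left side of (3.6) times a power of $\cos\theta$, so

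$$
\int d\vec X\,dt\,dY\,|W_{e^{i\theta}}|\le C(\cos\theta)^{-K}. \tag{3.7}
$$

Together with (A), this gives:

**(C)** *For all $N\ge2$ and $\gamma\le N+\frac12$, the Euclidean NBI-type model converges absolutely, and the Minkowskian partition functions satisfy $Z=Z_+=Z_-=Z_E$.*

The same proof covers polynomial insertions of degree below 14, for which Ref. [17] also gives absolute convergence.

### 3.2 Microcausality of vertex operators

Let us turn to the gauge-invariant operators $\operatorname{tr}e^{ik\cdot X}$. For a Schwartz function $f(x)=\int d^{10}k\,\hat f(k)\,e^{ik\cdot x}$, put

$$
\Phi_f(X)=\int d^{10}k\,\hat f(k)\,\operatorname{tr}e^{ik\cdot X}\operatorname{tr}e^{-ik\cdot X}.
$$

For commuting matrices this equals $\sum_{a,b}f(x_a-x_b)$, so it is the matrix version of the insertion in (2.15).

Define $G_\zeta[f]=\zeta^{p-1}\int d\vec X\,dt\,dY\,\Phi_fW_\zeta$. We have $|\Phi_f|\le N^2\|\hat f\|_1$, and rescaling $t$ in $\Phi_f$ is the same as rescaling $x^0$ in $f$. Hence (2.8)–(2.12) hold with $m=1$, with $u=x^0$, and with $\sup|f|$ replaced by $N^2\|\hat f\|_1$. By (3.7), the limits $Z_s[\Phi_f]=si\,G_s[f]$ are tempered distributions, and $\epsilon\to0$ commutes with the $\vec X$ integral.

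For real $\zeta$, the $SO(10)$ invariance of the Euclidean model reads

$$
(\zeta^{-1}x^i\partial_0-\zeta x^0\partial_i)\,G_\zeta=0.
$$

This extends to $\operatorname{Re}\zeta>0$ by analyticity. At $\zeta=\pm i$ it is boost invariance, so $G_\pm$ are Lorentz invariant.

To locate the support, we reduce $\Phi_f$ to linear functions of $X$ by a formula due in essence to Nelson [19]. Let $M=ik\cdot X$ and $\chi(z)=\det(z-M)$. Then

$$
\operatorname{tr}e^M=\oint\frac{dz}{2\pi i}\frac{e^z\chi'(z)}{\chi(z)}=\frac1{(N-1)!}\int dv\;\partial_z^{N-1}\big(e^z\chi'(z)\big)\Big|_{z=v^\dagger Mv},
$$

where $dv$ is the normalised measure on unit vectors in $\mathbb C^N$. The second equality is the Hermite-Genocchi formula for a divided difference, since the $|v_a|^2$ are uniformly distributed on the simplex.

The integrand is $e^{v^\dagger Mv}$ times a polynomial in $M$. Powers of $k$ become derivatives of $f$, so

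$$
\Phi_f(X)=\int dv\,dv'\sum_\alpha c_\alpha(X;v,v')\,(\partial^\alpha f)(\ell X),\qquad \ell X^\mu=v^\dagger X^\mu v-v'^\dagger X^\mu v', \tag{3.8}
$$

with finitely many polynomials $c_\alpha$. At fixed $\vec X$, $v$ and $v'$, each term is an insertion of the kind treated in section 2, with $m=1$.

Let $\vec x=\ell\vec X$ and $|u|<|\vec x|$. Rotate $\vec x$ to the first axis and take $t_0=\eta X^1$ with $\eta=u/|\vec x|$. Then $\ell t_0=u$, and

$$
H(t_0)=S-2N^2\eta^2\sum_jF_{1j}^2\ge(1-\eta^2)S>0.
$$

Thus $u\in\ell(\mathcal C)$. If $f$ is compactly supported at space-like $x$, (2.14) shows that each term of (3.8) cancels between $Z_+$ and $Z_-$. The bounds (2.11) and (2.12) are uniform in $v$ and $v'$, so the cancellation survives their integration. It survives the $\vec X$ integration by (3.7). We arrive at:

**(D)** *For all $N\ge2$ and $\gamma\le N+\frac12$, the two-point function $f\mapsto Z[\Phi_f]=\frac i2(G_+-G_-)[f]$ is a Lorentz-invariant tempered distribution supported in the closed light cone.*

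This distribution is not merely a contact term, provided $Z_E\ne0$. The proviso holds at least for $N=2$, where the Pfaffian has a fixed sign [20].

To see this, let $g(z)=Z_E\big[|\operatorname{tr}e^{izX^{10}}|^2\big]$ for $z>0$. It tends to $N^2Z_E$ as $z\to0$, and to $NZ_E$ as $z\to\infty$ by the Riemann-Lebesgue lemma. The formula $g(E/\zeta)=\zeta G_\zeta[e^{iEx^0}]$ continues it to $\operatorname{Re}z>0$, with $|g|\le C(\cos\arg z)^{-K}$. Our bounds are uniform in $\vec k$, so we may restrict the two-point function to $k=(E,\vec0)$, where it equals $\frac12[g(iE+0)+g(-iE+0)]$.

For a contact term this would be an even polynomial $\pi(iE)$. Then $g-\pi$, extended to $\operatorname{Re}z<0$ as an odd function, would have no jump across the imaginary axis and would be holomorphic for $z\ne0$. Multiply it by $(1+4(z-iE)^2/E^2)^K$ and apply the maximum principle on the discs $|z-iE|\le|E|/2$. This removes the factor $|\cos\arg z|^{-K}$ from its bound. Hence $g$ would be a polynomial, which contradicts its two different finite limits.

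## 4 Summary and discussion

The Minkowskian path integral with one overall sign for the Schild multiplier equals Polyakov's Euclidean path integral on every triangulated world-sheet. This includes stationary backgrounds with a sub-critical Kalb-Ramond field. In flat space, its string and anti-string terms cancel whenever two given points are space-like separated. They are two boundary values of one Euclidean function, as the $T$ and $\bar T$ products are. This supplies, at the regularised level, the relation to field-theoretic causality that Ref. [7] asked for.

The pointwise sum (1.2) is a different regularised theory. Our examples do not exclude that its mixed-sign terms decouple in some continuum limit, as one might hope from the constancy of the sign on classical solutions [6]. That would need a separate argument.

For the NBI-type model with definite $\mathcal Y$, the equivalence and the light cone are exact at every finite $N$, including the value $\gamma=N+\frac12$ of Refs. [6,7]. Causality requires no tuning of $\gamma$, and finiteness requires no gauge fixing of the Lorentz symmetry.

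We have not treated the indefinite sectors of $\mathcal Y$ or time-dependent backgrounds. Nor have we constructed a Hilbert space in which $G_+-G_-$ comes from an operator commutator. Support in the light cone is preserved under rescaling and under limits of distributions, so any large-$N$ limit of the two-point function that exists in this sense is causal as well.
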